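\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dp}{\Delta^+}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Untwisting mod-$p$ Iwasawa algebras by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
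\maketitle

\begin{abstract}
Let $G$ be a compact $p$-adic analytic group and $k$ a finite field of characteristic $p$. Woods described the quotient of the completed group ring $kG$ by a minimal prime ideal as a matrix ring over a cocycle twist of a completed group ring. We give a short proof, based on two applications of the fact that a $p$-group acting on a set of size prime to $p$ has a fixed point. The original proof tacitly assumes that a certain Galois action on the coefficient field is trivial, and we show that the statement can fail otherwise. Our proof allows any action, and gives the original statement when the action is trivial.
\end{abstract}

\tableofcontents

\section*{Introduction}

\textbf{In this paper $k$ is a finite field of characteristic $p$, and $G$ is a compact $p$-adic analytic group with largest finite normal subgroup $\Dp$.} The completed group ring $\varprojlim k[G/U]$ is written $kG$ or $k[[G]]$.

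Ardakov \cite{ardakov} showed that each minimal prime $\fM$ of $kG$ is generated by its intersection with $k\Dp$. Woods \cite{woods} went on to study the structure of the ring $kG/\fM$. Our purpose is to give a simpler proof of his structure theorem, and to correct its statement. The theorems below carry the same letters as in \cite{woods}.

The main case is that in which $\fp=\fM\cap k\Dp$ is prime. By Wedderburn's theorems, $k\Dp/\fp\cong M_t(k')$ for a finite extension $k'$ of $k$. Conjugation by $G$ acts on the centre $k'$ of this ring, giving a homomorphism
$$\gamma:G/\Dp\to\Gal(k'/k).$$
We write $k'[[G/\Dp;\gamma]]$ for the completed group ring in which group elements act on scalars through $\gamma$, and $(-)_\alpha$ for the twist by a 2-cocycle $\alpha$ (Definition \ref{defn: twist}). If $\gamma$ is trivial, $k'[[G/\Dp;\gamma]]$ is just $k'[[G/\Dp]]$.

\begin{thmA}
Let $\fM$ be a minimal prime of $kG$ such that $\fM\cap k\Dp$ is prime. If $G/\Dp$ is pro-$p$, there is an isomorphism
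$$\psi:kG/\fM\to M_t\big(k'[[G/\Dp;\gamma]]\big).$$
\end{thmA}

\begin{thmB}
Let $\fM$ be a minimal prime of $kG$ such that $\fM\cap k\Dp$ is prime, and let $H\supseteq\Dp$ be an open normal subgroup with $H/\Dp$ pro-$p$. There is a 2-cocycle $\alpha$ of $G/H$, with values in the $H$-fixed elements of $k'^\times$, such that the isomorphism $\psi$ given by Theorem A for $kH/(\fM\cap kH)$ extends to an isomorphism
$$\tilde\psi:kG/\fM\to M_t\big(k'[[G/\Dp;\gamma]]_\alpha\big).$$
\end{thmB}

The hypotheses are exactly those of \cite[Theorems A and B]{woods}, but there the conclusions are stated without $\gamma$. \emph{In that form they are false}: \S\ref{section: example} gives a counterexample for every $p$. The gap is at the start of \cite[\S4.1]{woods}, where the Skolem--Noether theorem is applied to the action of $G$ on $M_t(k')$. This requires the action to be $k'$-linear, that is, $\gamma=1$. The condition holds, for example, when $k$ is a splitting field for $\Dp$. When $\gamma=1$, our theorems give Woods's conclusions in full, with the extra information that $\alpha$ is scalar-valued. When $\gamma\neq1$, no isomorphism of the kind he constructs exists (Remark \ref{rk: comparison}).

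These isomorphisms are explicit enough to follow ideals through them. For an ideal $I$ of $kG$, put $I^\dagger=\{g\in G: g-1\in I\}$, and similarly in the twisted rings. One calls $I$ \emph{faithful} if $I^\dagger=1$, \emph{almost faithful} if $I^\dagger$ is finite, and \emph{controlled} by a closed subgroup $L$ if $I=(I\cap kL)kG$.

\begin{thmC}
In Theorem B, let $A\supseteq\fM\cap kH$ be an ideal of $kH$, with image $M_t(\fa)$ under $\psi$. Then:
\begin{itemize}
\item[(i)] $A$ is prime if and only if $\fa$ is prime;
\item[(ii)] $A$ is $G$-stable if and only if $\fa$ is stable under conjugation by $G/\Dp$ in $k'[[G/\Dp;\gamma]]_\alpha$;
\item[(iii)] $A$ is almost faithful if and only if $\fa$ is almost faithful, if and only if $\fa$ is faithful.
\end{itemize}
\end{thmC}

An arbitrary minimal prime reduces to the main case.

\begin{thmD}
Let $\fM$ be any minimal prime of $kG$, and $\fp$ a prime of $k\Dp$ containing $\fM\cap k\Dp$. Let $G_1$ be the stabiliser of $\fp$, and $r=[G:G_1]$. Then $\fN=\fp kG_1$ is a minimal prime of $kG_1$ with $\fN\cap k\Dp=\fp$, and there is an isomorphism
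$$\tilde\mu:kG/\fM\to M_r(kG_1/\fN).$$
In particular, by Theorem B, $kG/\fM\cong M_{rt}\big(k'[[G_1/\Dp;\gamma]]_\alpha\big)$.
\end{thmD}

\begin{thmE}
In Theorem D, let $P\supseteq\fM$ be a proper ideal of $kG$, with $\tilde\mu(P/\fM)=M_r(Q/\fN)$, and let $L\supseteq\Dp$ be a closed normal subgroup of $G$. Then:
\begin{itemize}
\item[(i)] $P$ is prime if and only if $Q$ is prime;
\item[(ii)] $P$ is controlled by $L$ if and only if $Q$ is controlled by $L\cap G_1$;
\item[(iii)] $P^\dagger=\bigcap_{g\in G}(Q^\dagger)^g$.
\end{itemize}
\end{thmE}

The substance lies in Theorems A and B, which are proved together in \S\ref{section: untwisting}. A Sylow pro-$p$ subgroup $S$ of $H$ must fix one of the minimal right ideals $\epsilon M_t(k')$, since their number is prime to $p$. For this idempotent $\epsilon$, the map
$$s\mapsto s\epsilon$$
is already multiplicative, and it supplies the copy of $H/\Dp$ needed in Theorem A. A second fixed point, in a set of size $|k'|-1$, supplies the remaining basis elements needed in Theorem B.

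By comparison, \cite{woods} splits a fibre product over the group of inner automorphisms to obtain an untwisting map, uses it to construct an isomorphism with a completed tensor product, proves the map equivariant, and then computes a centraliser. The standard alternative from Clifford theory is to form a class in $H^2(G/\Dp,k'^\times)$ and descend it to $G/H$, using inflation--restriction and the vanishing of $H^1$ and $H^2$ for $H/\Dp$. Our argument has no auxiliary group extension to split, and uses no cohomology groups, tensor products or Skolem--Noether theorem.

Several ingredients are old. Woods also relies on Sylow's theorem and on $|k'^\times|$ being prime to $p$. The graded ring attached to an invariant simple module comes from the work of Clifford \cite{clifford} and Dade \cite{dade}. That an invariant absolutely simple module extends across a $p$-group quotient in characteristic $p$ is a classical result of Green (see \cite[Theorem 8.11]{navarro}), and Lemma \ref{lem: nu} is related to the familiar unipotent lifting of $p$-subgroups of $PGL_t(k')$. Galois actions like $\gamma$ are well known in Clifford theory \cite{isaacs,ladisch}, and appear for Iwasawa algebras in characteristic zero in \cite{forras}. Twisted completed group algebras occur in the block theory of profinite groups \cite{EM}. Our proof of Theorem D is the matrix units argument of \cite[Lemma 6.1.6]{passman} and \cite[\S5]{woods}. What we add is the direct construction in \S\ref{section: untwisting}, and the correction. No result of \cite{woods} is used in the proofs.

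\section{Preliminaries}

\subsection{Twisted rings, matrix units and fixed points}

\begin{defn}\label{defn: twist}
Let $\Gamma$ be a profinite group with an open normal subgroup $N$, and let $\gamma:\Gamma\to\Gal(k'/k)$ be a continuous action, written $\lambda\mapsto\lambda^a$. Let $\alpha:\Gamma/N\times\Gamma/N\to k'^\times$ take $N$-fixed values and satisfy
\begin{equation}\label{eqn: cocycle}
\alpha(ab,c)\,\alpha(a,b)^c=\alpha(a,bc)\,\alpha(b,c),\qquad\alpha(1,a)=\alpha(a,1)=1.
\end{equation}
For each open normal subgroup $V$ of $\Gamma$ inside $N\cap\ker\gamma$, form the ring $\bigoplus_{a\in\Gamma/V}[a]k'$ with
\begin{equation}\label{eqn: relations}
\lambda[a]=[a]\lambda^a,\qquad [a][b]=[ab]\,\alpha(a,b).
\end{equation}
The inverse limit of these rings is $k'[[\Gamma;\gamma]]_\alpha$. We omit $\gamma$ or $\alpha$ when it is trivial.
\end{defn}

This ring is a crossed product of $k'[[N;\gamma]]$ by $\Gamma/N$, with basis any transversal of $N$, and the values of $\alpha$ are central in $k'[[N;\gamma]]$. It has the same action as $k'[[\Gamma;\gamma]]$, and its twisting is multiplied by $\alpha$. So it is the central 2-cocycle twist of $k'[[\Gamma;\gamma]]$ in the sense of \cite[\S4.2]{woods}.

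\begin{lem}\label{lem: matrix units}
Let $e_{ij}$ $(1\leq i,j\leq n)$ be matrix units in a ring $R$, with $\sum e_{ii}=1$. Then $x\mapsto(e_{1i}xe_{j1})_{i,j}$ is a ring isomorphism $R\to M_n(e_{11}Re_{11})$. It maps any additive subgroup $X$ closed under left and right multiplication by the $e_{ij}$ onto $M_n(e_{11}Xe_{11})$.
\end{lem}

\begin{proof}
It is multiplicative because $\sum_je_{j1}e_{1j}=1$, and its inverse is $(x_{ij})\mapsto\sum e_{i1}x_{ij}e_{1j}$.
\end{proof}

\begin{lem}\label{lem: fixed}
A pro-$p$ group acting continuously on a finite set of size prime to $p$ has a fixed point.
\end{lem}

\begin{proof}
The size of each orbit is a power of $p$.
\end{proof}

\subsection{Minimal prime ideals}

We need one result about Iwasawa algebras. As in \cite{woods}, it serves only to say what the minimal primes are.

\begin{thm}[Ardakov {\cite[\S5, especially 5.2 and 5.7]{ardakov}}]\label{thm: ardakov}
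The minimal primes of $kG$ are the ideals $\fq kG$, where $\fq$ is the intersection of a $G$-orbit of maximal ideals of $k\Dp$.
\end{thm}

Let $\fq$ be such an intersection. The ideal $\fq kG$ is a finite sum of compact sets $x\,kG$, so it is closed. Hence $kG/\fq kG=\varprojlim R_U$, where $U$ runs over the open normal subgroups of $G$ with $U\cap\Dp=1$, and
\begin{equation}\label{eqn: finite level}
R_U=k[G/U]/\fq k[G/U]=\bigoplus_{g\in G/U\Dp}(k\Dp/\fq)\,g.
\end{equation}
This decomposition shows that $\fq kG\cap kL=\fq kL$ for every closed subgroup $L\supseteq\Dp$. In particular $\fq kG\cap k\Dp=\fq$. Note also that each such $U$ centralises $\Dp$, as $[U,\Dp]\subseteq U\cap\Dp$.

Finally, $\Dp$ consists of the elements of finite order whose centraliser has finite index. So it is also the largest finite normal subgroup of any open subgroup containing it.

\section{The untwisting theorem}\label{section: untwisting}

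\begin{setup}\label{setup}
Let $\fp$ be a $G$-stable maximal ideal of $k\Dp$, and $H\supseteq\Dp$ an open normal subgroup of $G$ with $H/\Dp$ pro-$p$. Put
$$\Gamma=G/\Dp,\qquad N=H/\Dp,\qquad R=kG/\fp kG,\qquad B=k\Dp/\fp\subseteq R.$$
Thus $B\cong M_t(k')$, where $k'$ is the centre of $B$. Let $q=|k'|$, and write $\bar g$ for the image in $R$ of $g\in G$. Choose a Sylow pro-$p$ subgroup $S$ of $H$. It maps onto the pro-$p$ group $N$, so $S$ is open and $N=S/(S\cap\Dp)$.
\end{setup}

\subsection{Two fixed points}

\begin{lem}\label{lem: nu}
There is a rank one idempotent $\epsilon\in B$ such that
$$\nu(s\Dp)=\bar s\epsilon\qquad(s\in S)$$
defines a continuous group homomorphism $\nu:N\to(\epsilon R\epsilon)^\times$.
\end{lem}

\begin{proof}
The minimal right ideals of $B$ correspond to the lines in $k'^t$, so there are $1+q+\dots+q^{t-1}$ of them. By Lemma \ref{lem: fixed}, conjugation by $S$ fixes one, say $\epsilon B$ with $\epsilon$ idempotent. For $s\in S$ we then have $\bar s\epsilon\bar s^{-1}\in\epsilon B$, so $\epsilon\bar s\epsilon=\bar s\epsilon$. Hence $\bar s\epsilon\in\epsilon R\epsilon$ and $(\bar s_1\epsilon)(\bar s_2\epsilon)=\bar s_1\bar s_2\epsilon$. The resulting homomorphism $S\to(\epsilon R\epsilon)^\times$ sends the $p$-group $S\cap\Dp$ into $(\epsilon B\epsilon)^\times$, which has order $q-1$. It therefore factors through $N$.
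\end{proof}

Put $C=\epsilon R\epsilon$, and identify $k'$ with $\epsilon k'=\epsilon B\epsilon$. For $a=g\Dp\in\Gamma$, put $C_a=\epsilon B\bar g\epsilon$. Since $\bar gB=B\bar g$ and $k'$ is central in $B$, we have
$$C_aC_b\subseteq C_{ab},\qquad\nu(n)\in C_n\quad(n\in N),\qquad\lambda w=w\lambda^a\quad(\lambda\in k',\ w\in C_a).$$

\begin{lem}\label{lem: w}
Each $C_a$ is one-dimensional over $k'$, and its nonzero elements are units of $C$. One of these units $w$ satisfies
\begin{equation}\label{eqn: w}
\nu(n)\,w=w\,\nu(n^a)\qquad\text{for all }n\in N.
\end{equation}
\end{lem}

\begin{proof}
The idempotent $\bar g\epsilon\bar g^{-1}$ of $B$ has rank one, so it equals $y^{-1}\epsilon y$ for some $y\in B^\times$. Then $z=y\bar g$ commutes with $\epsilon$, so $z\epsilon$ is a unit of $C$, and $C_a=\epsilon zB\epsilon=(z\epsilon)k'$. The group $N$ permutes the $q-1$ nonzero elements of $C_a$ by $w\mapsto\nu(n)^{-1}w\,\nu(n^a)$. By Lemma \ref{lem: fixed} it fixes one.
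\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm: corner}
In Setup \ref{setup}, there are a cocycle $\alpha$ as in Definition \ref{defn: twist} and an isomorphism of topological $k$-algebras $k'[[\Gamma;\gamma]]_\alpha\to C$. It is the identity on $k'$, sends $[a]$ into $C_a$, and sends $[n]$ to $\nu(n)$ for $n\in N$.
\end{thm}

\begin{proof}
For each $x$ in a transversal of $N$ in $\Gamma$ containing $1$, choose a unit $u_x\in C_x$ satisfying (\ref{eqn: w}), taking $u_1=\epsilon$. Set $u_{xn}=u_x\nu(n)$ for $n\in N$. Then for all $a\in\Gamma$ and $n\in N$, the element $u_a$ spans $C_a$, and
$$u_{an}=u_a\nu(n),\qquad\nu(n)u_a=u_a\nu(n^a).$$
Define $\alpha(a,b)\in k'^\times$ by $u_au_b=u_{ab}\,\alpha(a,b)$. Associativity and $u_1=\epsilon$ give (\ref{eqn: cocycle}). Both $u_au_b$ and $u_{ab}$ conjugate $\nu(n)$ to $\nu(n^{ab})$, so $\alpha(a,b)$ commutes with $\nu(N)$; that is, it is fixed by $N$. Therefore, for $m,n\in N$,
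$$u_{am}u_{bn}=u_au_b\,\nu(m^bn)=u_{ab}\,\nu(m^bn)\,\alpha(a,b)=u_{ambn}\,\alpha(a,b).$$
So $\alpha$ factors through $\Gamma/N\times\Gamma/N$, and the $u_a$ satisfy the relations (\ref{eqn: relations}).

Now let $U\subseteq S$ be an open normal subgroup of $G$ with $U\cap\Dp=1$, and let $V=U\Dp/\Dp$. In $R_U$ every element of $\nu(V)$ becomes $\epsilon$, so the image of $u_a$ depends only on $aV$. Multiplying (\ref{eqn: finite level}) on both sides by $\epsilon$ gives
$$\epsilon R_U\epsilon=\bigoplus_{a\in\Gamma/V}u_ak'.$$
Thus $[a]\mapsto u_a$ identifies the finite ring in Definition \ref{defn: twist} with $\epsilon R_U\epsilon$. Take the inverse limit over $U$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
By Theorem \ref{thm: ardakov}, $\fM=\fp kG$, where $\fp=\fM\cap k\Dp$ is $G$-stable and maximal. Likewise $\fM\cap kH=\fp kH$ is a minimal prime of $kH$. So we are in Setup \ref{setup}. Choose matrix units $e_{ij}$ of $B$ with $e_{11}=\epsilon$. Lemma \ref{lem: matrix units} and Theorem \ref{thm: corner} give
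$$\tilde\psi:R\xrightarrow{\ \sim\ }M_t(C)\cong M_t\big(k'[[\Gamma;\gamma]]_\alpha\big),\qquad x\mapsto(e_{1i}xe_{j1})_{i,j}.$$
When $G=H$, the cocycle $\alpha$ is trivial, and this is Theorem A. In general, the construction for $H$ uses only $S$, $\epsilon$ and the $e_{ij}$. Making the same choices for $G$, we see that $\tilde\psi$ extends $\psi$.
\end{proof}

The isomorphism $\tilde\psi$ maps $B$ onto $M_t(k')$. Each entry $e_{1i}\bar ge_{j1}$ lies in $C_{g\Dp}$, so
\begin{equation}\label{eqn: explicit}
\tilde\psi(\bar g)=M_g\,[g\Dp]\qquad\text{for some }M_g\in GL_t(k').
\end{equation}

\begin{rk}\label{rk: comparison}
If $\gamma=1$, then $h\mapsto M_h$ is a representation of $H$ extending $\Dp\to B^\times=GL_t(k')$. Two continuous extensions differ by a character $N\to k'^\times$, and so are equal. Hence $\psi$ is the map constructed in \cite{woods}, up to the choice of identification $B\cong M_t(k')$.

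Conversely, suppose that some isomorphism from $R$ to a matrix ring over a central twist of $k'[[\Gamma]]$ maps $B$ onto $M_t(k')$, as the maps of \cite{woods} do. Then the centre of $B$ is central in $R$, so $\gamma=1$.
\end{rk}

\section{The case in which $\fp$ is not $G$-stable}\label{section: orbit}

\begin{proof}[Proof of Theorem D]
By Theorem \ref{thm: ardakov}, $\fM=\fq kG$ with $\fq=\bigcap_g\fp^g$, and $\fN$ is a minimal prime of $kG_1$ meeting $k\Dp$ in $\fp$. Put $R=kG/\fM$. For a closed subgroup $L\supseteq\Dp$, write $R_L=kL/\fq kL\subseteq R$ and $L_1=L\cap G_1$.

The ring $k\Dp/\fq$ is the product of the $r$ simple rings $k\Dp/\fp^g$. Let $e$ be the identity of the factor $k\Dp/\fp$. Its $r$ conjugates are orthogonal and sum to $1$. So $\bar g$ commutes with $e$ if $g\in G_1$, and $e\bar ge=0$ otherwise. Decomposing $kL$ over the cosets of $L_1$, we obtain
\begin{equation}\label{eqn: corner}
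eR_Le=eR_{L_1}\cong kL_1/\fp kL_1.
\end{equation}
If $1=g_1,\dots,g_r$ represent the cosets $G_1g$, the elements $f_{ij}=\bar g_i^{-1}e\bar g_j$ are matrix units with $f_{11}=e$ and $\sum f_{ii}=1$. Apply Lemma \ref{lem: matrix units}, and (\ref{eqn: corner}) with $L=G$.
\end{proof}

\section{Properties of ideals}

This section is not needed for the structure theorem. Part (i) of each of Theorems C and E holds because a ring is prime exactly when a matrix ring over it is.

\begin{proof}[Proof of Theorem C]
(ii) Conjugation by $GL_t(k')$ preserves the ideals of $M_t(k'[[N;\gamma]])$. So by (\ref{eqn: explicit}), the image of $A^g$ is $M_t(\fa^{[g\Dp]})$.

(iii) Take $U$ and $V$ as in the proof of Theorem \ref{thm: corner}. An element $h\in U$ centralises $B$, so $\psi(\bar h)$ is the scalar matrix $[h\Dp]$. Thus $A^\dagger\cap U\cong\fa^\dagger\cap V$. As $U$ and $V$ are open, $A^\dagger$ is finite if and only if $\fa^\dagger$ is. Finally, $\fa^\dagger$ is normal in $N$, which has no nontrivial finite normal subgroup.
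\end{proof}

\begin{proof}[Proof of Theorem E]
Keep the notation of \S\ref{section: orbit}, and write $\bar P=P/\fM$, so that $Q/\fN=e\bar Pe$.

(ii) Put $I=\bar P\cap R_L$. Since $\fM$ is generated by $\fq\subseteq P\cap kL$, the ideal $P$ is controlled by $L$ if and only if $IR=\bar P$. In the same way, by (\ref{eqn: corner}), $Q$ is controlled by $L_1$ if and only if $(eIe)(eRe)=e\bar Pe$.

As $I$ is a $G$-stable ideal of $R_L$, the right ideal $IR$ is closed under left multiplication by the $f_{ij}$. By Lemma \ref{lem: matrix units}, $IR=\bar P$ if and only if $eIRe=e\bar Pe$. The sum of the distinct conjugates $e^l$ $(l\in L)$ is central in $R_L$, so $eI=\sum_leIe^l=\sum_leIe\,\bar l$. Hence $eIRe=(eIe)(eRe)$, and the two conditions agree.

(iii) Let $g\in P^\dagger$, so that $e-e^g\in\bar P$. If $g\notin G_1$, then $\bar P$ contains $e(e-e^g)=e$, hence all conjugates of $e$, hence $1$, which is absurd. So $g\in G_1$ and $e(\bar g-1)\in e\bar Pe$, that is, $g\in Q^\dagger$. As $P^\dagger$ is normal, it lies in every conjugate of $Q^\dagger$. Conversely, if $g$ lies in every $(Q^\dagger)^{g_i}$, then $e^{g_i}(\bar g-1)\in\bar P$ for all $i$. Summing gives $\bar g-1\in\bar P$.
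\end{proof}

\section{The Galois action cannot be omitted}\label{section: example}

Let $k=\mathbb F_p$, $K=\mathbb F_{p^p}$ and $W=\mathbb Z_p^p$. Let $\sigma$ have order $p$, and act on $K$ by Frobenius and on $W$ by permuting the coordinates cyclically. Put
$$G=(K^\times\times W)\rtimes\langle\sigma\rangle,\qquad\Gamma=W\rtimes\langle\sigma\rangle.$$
A finite normal subgroup of $\Gamma$ meets $W$ trivially, so it centralises $W$, and is therefore trivial. Hence $\Dp=K^\times$, and $G/\Dp=\Gamma$ is pro-$p$. The kernel $\fp$ of the natural map $k[K^\times]\to K$ is maximal and $G$-stable. So $\fM=\fp kG$ is a minimal prime satisfying the hypotheses of Theorem A.

\begin{propn}
There is no ring isomorphism $kG/\fM\cong M_n(F[[\Gamma]])$ for any $n\geq1$ and any finite extension $F$ of $k$.
\end{propn}

\begin{proof}
We have $R=kG/\fM=\bigoplus_{i=0}^{p-1}K[[W]]\sigma^i$. Choose $\lambda\in K$ of trace $1$ over $k$, and let $T=1+\sigma+\dots+\sigma^{p-1}$. Then $T\lambda T=T$, so $\lambda T$ is an idempotent other than $0$ and $1$. Since $F[[\Gamma]]$ is local, this excludes $n=1$.

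The ring $R$ is free of rank $p$ over the commutative domain $K[[W]]$, so its regular representation embeds it in the $p\times p$ matrices over a field. Every nilpotent $x\in R$ therefore satisfies $x^p=0$. But in $M_2(F[[\Gamma]])$ the matrix
$$x=\begin{pmatrix}0&1\\ \sigma-1&0\end{pmatrix}$$
has $x^2=\sigma-1$. So $x^{2p}=0$, while $x^{2p-1}=(\sigma-1)^{p-1}x\neq0$ and hence $x^p\neq0$. Padding $x$ with zeros excludes every $n\geq2$.
\end{proof}

Thus Theorem A without $\gamma$ fails for this group, and so does Theorem B, on taking $H=G$.

\end{document}
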